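\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\cZ}{\check{Z}}
\newcommand{\cmu}{\check{\mu}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\wh}{\widehat}
\newcommand{\ra}{\rightarrow}
\newcommand{\qand}{\quad \textrm{and} \quad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
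\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Ergodic Components of Products of Stationary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund proved that the Poisson boundary of a countable measured group $(G,\mu)$ has an ergodic product with every ergodic $(G,\cmu)$-space $Y$. We replace the Poisson boundary by an arbitrary ergodic $(G,\mu)$-space $X$ and determine the ergodic decomposition of $X \times Y$. It is a double coset space $L_X \backslash \bK / M_Y$ of a compact group $\bK$ which depends only on $(G,\mu)$, and all closed subgroups with metrizable quotients occur. This yields a necessary and sufficient condition for ergodicity, also in the presence of a third, measure-preserving, factor. We then show that $\bK$ maps onto the Bohr compactification of $G$, and we compute $\bK$ for discretized Brownian motion on lattices in $\SL_n(\bR)$ and $\SL_n(\bC)$, $n \geq 3$, where this map is not injective. Finally, we construct non-Liouville measured groups for which it is an isomorphism.
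\end{abstract}

\maketitle

\section{Measured groups and their stationary spaces}

Let $G$ be a countable group and let $\mu$ be a probability measure on $G$ which is not carried by a proper sub-semigroup. We call $(G,\mu)$ a \emph{measured group} and put $\cmu(s) = \mu(s^{-1})$. No symmetry, moment or entropy condition is imposed.

By a \emph{$G$-space} we mean a standard Borel probability space $(X,\nu)$ with a non-singular action of $G$. It is a \emph{$(G,\mu)$-space} if $\sum_s \mu(s) \, s_*\nu = \nu$. Products carry the diagonal action and, unless another measure is specified, the product measure. Maps are measurable, and identities between them hold almost everywhere.

\begin{theorem}[Furstenberg \cite{Fu71}; see also {\cite[Section 2]{BS}}]
\label{poisson}
There is an ergodic $(G,\mu)$-space $(Z,m)$, the Poisson boundary, with the following properties.
\begin{enumerate}[(i)]
\item The map which sends $\phi$ to the function $s \mapsto \int_Z \phi \, ds_*m$ is a bijection from $L^\infty(Z,m)$ onto the bounded $\mu$-harmonic functions on $G$.
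\item For every $(G,\mu)$-space $(X,\nu)$ there is a unique measurable family $(\nu_z)_{z \in Z}$ of probability measures on $X$ with $\nu_{sz} = s_*\nu_z$ and $\nu = \int_Z \nu_z \, dm(z)$.
\end{enumerate}
\end{theorem}

The measured group is \emph{Liouville} if $Z$ is a point. Following Furstenberg--Glasner \cite{FG}, we join a $(G,\mu)$-space $(X,\nu)$ with the boundary by setting $\tX = X \times Z$ and $\tilde\nu = \int_Z \nu_z \otimes \delta_z \, dm(z)$. Since
\begin{equation}
\label{translate}
s_*\tilde\nu = \int_Z \nu_z \otimes \delta_z \, ds_*m(z), \quad \textrm{for all $s \in G$},
\end{equation}
this is again a $(G,\mu)$-space. If $X$ is $Z$ or a point, then $\tX = Z$. We write $(\cZ,\check m)$ for the Poisson boundary of $(G,\cmu)$. For a $(G,\cmu)$-space $(Y,\eta)$, the family $(\eta_w)_{w \in \cZ}$ and the space $(\tY,\tilde\eta)$ are defined in the same way.

Unless stated otherwise, \emph{representations} are continuous, unitary and finite-dimensional, and $V^R$ denotes the set of $R$-fixed points in $V$. We shall use two consequences of the Peter--Weyl Theorem for a closed subgroup $R$ of a compact group $U$. Every irreducible representation of $R$ occurs in a representation of $U$, and $R$ is determined by the spaces $V^R$, where $V$ ranges over the representations of $U$.

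\section{Ergodic components of products}

This section is devoted to the main result of the paper.

\begin{theorem}
\label{main}
Let $(G,\mu)$ be a measured group. There is a compact Hausdorff group $\bK = \bK(G,\mu)$, with a closed subgroup $L_X$ for each ergodic $(G,\mu)$-space $(X,\nu)$ and a closed subgroup $M_Y$ for each ergodic $(G,\cmu)$-space $(Y,\eta)$, such that the following hold.
\begin{enumerate}[(i)]
\item The spaces $\bK/L_X$ and $\bK/M_Y$ are metrizable, and there is a $G$-invariant map
\[
\Theta : X \times Y \ra L_X \backslash \bK / M_Y
\]
which sends $\nu \otimes \eta$ to the image of Haar measure, and through which every $G$-invariant function factors. In particular,
\[
X \times Y \ \textrm{is ergodic} \quad \Longleftrightarrow \quad L_X M_Y = \bK.
\]
\item Every closed subgroup $L < \bK$ with $\bK/L$ metrizable is conjugate to some $L_X$ and to some $M_Y$.
\end{enumerate}
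\end{theorem}

The groups are constructed in Subsection \ref{group}. In short, $\bK$ is the joint Mackey range of all unitary cocycles over $Z$ which become cohomologous, over $Z \times \cZ$, to cocycles over $\cZ$. The subgroup $L_X$ is the joint Mackey range of the same cocycles over $\tX$.

\begin{corollary}
\label{multiplier}
An ergodic $(G,\mu)$-space $(X,\nu)$ has an ergodic product with every ergodic $(G,\cmu)$-space if and only if $L_X = \bK$. This holds whenever the measure $\int_Z \nu_z \otimes \nu_z \, dm(z)$ on $X \times X$ is ergodic.
\end{corollary}

\begin{remark}
The case $X = Z$ is Bj\"orklund's theorem \cite[Theorem 3.1]{Bj}, which contains the ergodicity of $Z \times \cZ$ due to Kaimanovich \cite{K03}. Bader--Furman \cite{BF} showed that the two projections of $Z \times \cZ$ are relatively isometrically ergodic. When $\eta$ is $G$-invariant, non-ergodicity of $X \times Y$ forces $X$ to have a non-trivial isometric factor; see \cite[Theorem 4.1]{Bj} and Glasner--Weiss \cite{GW}. Edeko \cite{Ed} developed this into a Furstenberg--Zimmer theorem for stationary actions. In Theorem \ref{main}, neither space needs to be a boundary or to be measure-preserving. Isometric factors then no longer account for non-ergodicity, as Remark \ref{spheres} shows.

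We borrow the reduction of compact cocycles from Mackey and Zimmer \cite{Zi76}, and the use of fibrewise Hilbert--Schmidt operators from Furstenberg \cite{Fu77} and Zimmer \cite{Zi76}. The proof of Lemma \ref{descent} extends Bj\"orklund's argument.
\end{remark}

\subsection{Hulls of cocycles}

Mackey ranges are only defined up to conjugacy. To pass to an inverse limit, we remove this ambiguity with base points.

A \emph{base point} of a probability space $\Omega$ is a character $o$ of the $C^*$-algebra $L^\infty(\Omega)$. If $f$ maps $\Omega$ to a compact metrizable space $V$, we define $f(o) \in V$ by $\phi(f(o)) = o(\phi \circ f)$ for $\phi \in C(V)$. This point lies in the essential range of $f$, and its formation commutes with continuous maps and countable products. Base points restrict to factors, and every base point of a factor extends to $\Omega$.

Let $\Omega$ be a $G$-space, let $U$ be a compact metrizable group, and let $\alpha : G \times \Omega \ra U$ be a cocycle, so that $\alpha(st,\omega) = \alpha(s,t\omega)\alpha(t,\omega)$. If $U$ acts continuously on a compact metrizable space $V$, we call $f : \Omega \ra V$ an \emph{$\alpha$-map} if $f(s\omega) = \alpha(s,\omega)f(\omega)$ for all $s$. When $\Omega$ is ergodic we also allow $V$ to be a representation, since $f$ then takes values in a sphere.

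\begin{lemma}
\label{hull}
Suppose that $\Omega$ is ergodic, with base point $o$. There is a unique closed subgroup $R < U$, the hull of $\alpha$, and a unique $\alpha$-map $r : \Omega \ra U/R$ with $r(o) = R$, the reduction, such that for every $V$ the $\alpha$-maps $\Omega \ra V$ are exactly the maps
\[
\omega \mapsto r(\omega)v, \quad \textrm{for $v \in V^R$}.
\]
If $\varphi : U \ra U'$ is a continuous homomorphism of compact metrizable groups, then $\varphi \circ \alpha$ has hull $\varphi(R)$ and reduction $\varphi \circ r$.
\end{lemma}

\begin{proof}
By ergodicity, an $\alpha$-map $f$ takes values in a single $U$-orbit. The orbit is closed, so it equals $Uf(o)$. Applying this to a pair of $\alpha$-maps, we see that two $\alpha$-maps which agree at $o$ are equal.

The group $R$ has to be the common stabilizer of all the points $f(o)$, so we define it that way. As $U$ is second countable, countably many $\alpha$-maps $f_1, f_2, \ldots$ already have common stabilizer $R$. The map $(f_1,f_2,\ldots)$ takes values in an orbit isomorphic to $U/R$, and this gives $r$. Any $\alpha$-map $f$ agrees with $r f(o)$ at $o$, and thus equals it.

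Finally, let $R'$ and $r'$ belong to $\varphi \circ \alpha$. Since $R$ fixes $r'(o)$, we have $\varphi(R) \subset R'$. Since $R'$ fixes $(\varphi \circ r)(o) \in U'/\varphi(R)$, we have $R' \subset \varphi(R)$.
\end{proof}

If $o'$ is another base point and $r(o') = kR$, then the hull at $o'$ is $kRk^{-1}$.

\subsection{The compact group of a measured group}
\label{group}

A \emph{pairing} with values in a group $U$ is a triple $(\alpha,\beta,u)$, where $\alpha : G \times Z \ra U$ and $\beta : G \times \cZ \ra U$ are cocycles and $u : Z \times \cZ \ra U$ satisfies
\begin{equation}
\label{pairing}
u(sz,sw) = \alpha(s,z) \, u(z,w) \, \beta(s,w)^{-1}, \quad \textrm{for all $s \in G$}.
\end{equation}
Fix a base point of $Z \times \cZ$. We restrict it to $Z$ and $\cZ$, extend the results to $\tX$ and $\tY$, and denote all of these by $o$.

Let $\cP$ be the set of all pairings $p = (\alpha,\beta,u)$ with values in some unitary group $U(d_p)$ and with $u(o) = 1$. The last condition is a normalization: it is achieved by passing to $(\alpha,c\beta c^{-1},uc^{-1})$ with $c = u(o)$. Put
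\[
\bU = \prod_{p \in \cP} U(d_p) \qand U_J = \prod_{p \in J} U(d_p), \quad \textrm{for countable $J \subset \cP$}.
\]
The members of $J$ combine to a $U_J$-valued pairing $(\alpha_J,\beta_J,u_J)$.

Let $X$ and $Y$ be as in Theorem \ref{main}. By Lemma \ref{descent} below, $\tX$ and $\tY$ are ergodic. We name the hulls and reductions as follows:
\[
\begin{array}{ll}
(K_J,r_J) \ \textrm{for $\alpha_J$ over $Z$}, \qquad & (\check K_J,\check r_J) \ \textrm{for $\beta_J$ over $\cZ$}, \\[2pt]
(L_J,a_J) \ \textrm{for $\alpha_J$ over $\tX$}, & (M_J,b_J) \ \textrm{for $\beta_J$ over $\tY$}.
\end{array}
\]
By Lemma \ref{hull}, the hulls form inverse systems with surjective maps. We define closed subgroups of $\bU$ by
\[
\bK = \varprojlim K_J, \qquad L_X = \varprojlim L_J, \qquad M_Y = \varprojlim M_J.
\]
They project onto $K_J$, $L_J$ and $M_J$. Note that $L_X = \bK$ if $X$ is $Z$ or a point. Every representation of $\bU$ factors through some $U_J$, and we drop the index $J$ when dealing with maps into such a representation.

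We shall deduce Theorem \ref{main} from two lemmata.

\begin{lemma}
\label{descent}
Let $X$ be a $(G,\mu)$-space and $Y$ a $(G,\cmu)$-space, not necessarily ergodic. Every bounded $G$-invariant function on $\tX \times \tY$ depends only on the coordinates in $X$ and $Y$.
\end{lemma}

Taking one of the spaces to be a point, we see that invariant functions on $Z \times Y$ do not depend on $z \in Z$, that invariant functions on $X \times \cZ$ do not depend on $w \in \cZ$, and that $\tX$ and $\tY$ are ergodic when $X$ and $Y$ are.

\begin{lemma}
\label{expansion}
Let $X$ and $Y$ be ergodic. Every bounded $G$-invariant function on $\tX \times \tY$ lies in the $L^2$-closed linear span of the functions
\[
\langle u(z,w) h(y,w), f(x,z) \rangle,
\]
where $p = (\alpha,\beta,u) \in \cP$, $f : \tX \ra \bC^{d_p}$ is an $\alpha$-map and $h : \tY \ra \bC^{d_p}$ is a $\beta$-map.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{descent}]
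It suffices to show that a bounded real invariant function $F(x,z,y)$ on $\tX \times Y$ does not depend on $z$. Indeed, we may apply this with $\tY$ in place of $Y$, and then once more with the roles of $\mu$ and $\cmu$ exchanged.

Let $f(x,y)$ be the conditional expectation of $F$ on $X \times Y$. For $s \in G$ and bounded $\psi$ on $X \times Y$, the relation $F(sx,sz,y) = F(x,z,s^{-1}y)$ gives
\begin{equation}
\label{test}
\iint \psi(x,y) F(x,z,y) \, ds_*\tilde\nu \, d\eta = \iint \psi(sx,y) f(x,s^{-1}y) \, d\nu \, d\eta.
\end{equation}
Consider the operator
\[
P\psi(x,y) = \sum_s \mu(s) \, \frac{ds_*\nu}{d\nu}(x) \, \psi(s^{-1}x,s^{-1}y).
\]
We have $P1 = 1$ because $\nu$ is $\mu$-stationary, and $P$ preserves $\nu \otimes \eta$-integrals because $\eta$ is $\cmu$-stationary. Averaging \eqref{test} against $\mu$ yields $\iint \psi f = \iint \psi \, Pf$, so $Pf = f$. Hence
\begin{multline*}
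\sum_s \mu(s) \iint \frac{ds_*\nu}{d\nu}(x) \, \big| f(s^{-1}x,s^{-1}y) - f(x,y) \big|^2 \, d\nu \, d\eta \\
= \iint \big( P(f^2) - 2f \, Pf + f^2 \big) \, d\nu \, d\eta = 0,
\end{multline*}
and $f$ is $G$-invariant.

After subtracting $f$ from $F$, we may assume that $f = 0$. Put
\[
\phi(z) = \iint \psi(x,y) F(x,z,y) \, d\nu_z(x) \, d\eta(y).
\]
By \eqref{translate} and \eqref{test}, $\int \phi \, ds_*m = 0$ for all $s$, so $\phi = 0$ by Theorem \ref{poisson}. Thus $F$ is orthogonal to all products $\psi(x,y)\psi'(z)$ of bounded functions, and $F = 0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expansion}]
Let $F$ be bounded and invariant, and let
\[
T_{z,w} : L^2(Y,\eta_w) \ra L^2(X,\nu_z)
\]
be the Hilbert--Schmidt operator with kernel $F(x,z,y,w)$. The kernel of $T_{z,w}T_{z,w}^*$ is
\[
\int_Y F(x,z,y,w) \overline{F(x',z,y,w)} \, d\eta_w(y).
\]
This is an invariant function on the product of $\cZ$ with the $(G,\mu)$-space
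\begin{equation}
\label{square}
\Big( X \times X \times Z, \ \int_Z \nu_z \otimes \nu_z \otimes \delta_z \, dm(z) \Big).
\end{equation}
By Lemma \ref{descent}, $A_z = T_{z,w}T_{z,w}^*$ does not depend on $w$. Likewise, $B_w = T_{z,w}^*T_{z,w}$ does not depend on $z$. For almost every $(z,w)$, the compact operators $A_z$ and $B_w$ have the same positive eigenvalues and multiplicities. These data therefore depend on neither variable.

Fix an eigenvalue $\lambda > 0$, of multiplicity $d$. The spectral projections are measurable, so the Gram--Schmidt process provides measurable orthonormal bases $e_i(\cdot,z)$ and $e'_j(\cdot,w)$, for $1 \leq i,j \leq d$, of the two $\lambda$-eigenspaces. The operator $\lambda^{-1/2}T_{z,w}$ maps the second eigenspace unitarily onto the first. Let $u(z,w) \in U(d)$ be its matrix.

Composition with $s^{-1}$ gives unitary maps $L^2(\nu_z) \ra L^2(\nu_{sz})$ and $L^2(\eta_w) \ra L^2(\eta_{sw})$, which intertwine $T_{z,w}$ and $T_{sz,sw}$. Let $\alpha(s,z)$ and $\beta(s,w)$ be their matrices on the $\lambda$-eigenspaces. These are cocycles, and \eqref{pairing} holds. The identity $e_j(x,z) = \sum_i \alpha_{ij}(s,z) e_i(sx,sz)$ says that $f = (\overline{e_i})_i$ is an $\alpha$-map, and similarly $h = (\overline{e'_j})_j$ is a $\beta$-map. The part of $T_{z,w}$ belonging to $\lambda$ has kernel
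\[
\lambda^{1/2} \sum_{i,j} u_{ij}(z,w) \, e_i(x,z) \overline{e'_j(y,w)} = \lambda^{1/2} \langle u(z,w)h(y,w), f(x,z) \rangle.
\]
A constant unitary change of the basis $(e'_j)$ makes $u(o) = 1$. The sum over $\lambda$ converges to $F$ in $L^2$, because the Hilbert--Schmidt norms of its tails do not depend on $(z,w)$.
\end{proof}

\subsection{The ergodic decomposition}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We first show that $L_X$ and $M_Y$ lie in $\bK$. An $\alpha_J$-map $f$ on $Z \times \cZ$ does not depend on $w$ (this is also a case of \cite{BF}). Indeed, $Z \times U_J$, with Haar measure on $U_J$ and the action
\begin{equation}
\label{skew}
s(z,k) = (sz,\alpha_J(s,z)k),
\end{equation}
is a $(G,\mu)$-space. The map $k^{-1}f(z,w)$ is invariant on its product with $\cZ$, so Lemma \ref{descent} applies.

In particular, $u_J(z,w)\check r_J(w)$ is an $\alpha_J$-map on $Z$. Its value at $o$ has stabilizer $\check K_J$, so $K_J \subset \check K_J$. By symmetry the two groups are equal, and the map is $r_J$. We may also regard $r_J$ and $\check r_J$ as maps on $\tX$ and $\tY$. Lemma \ref{hull} then gives $L_J, M_J \subset K_J$ and, altogether,
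\begin{equation}
\label{compatible}
u_J \check r_J = r_J, \qquad a_J K_J = r_J, \qquad b_J K_J = \check r_J.
\end{equation}

Next, let $V$ be a representation of $\bU$ and let $\Pi$ be the orthogonal projection onto $V^{\bK}$. We claim that for $v \in V^{L_X}$ and $v' \in V^{M_Y}$,
\begin{equation}
\label{average}
\int_X a(x,z)v \, d\nu_z(x) = r(z)\Pi v \qand \int_Y b(y,w)v' \, d\eta_w(y) = \check r(w)\Pi v'.
\end{equation}
The first integral is an $\alpha$-map on $Z$, so it equals $r(z)v_0$ with $v_0 \in V^{\bK}$. For $v_1 \in V^{\bK}$ we have $r(z)v_1 = a(x,z)v_1$ by \eqref{compatible}. Taking the inner product with this vector gives $\langle v_0,v_1 \rangle = \langle v,v_1 \rangle$, so $v_0 = \Pi v$. The second formula is proved in the same way.

Suppose that $v_1$ and $v_2$ are $L_X$-fixed vectors in inequivalent irreducible $\bK$-subspaces of representations of $\bU$. By \eqref{average}, applied to $v_1 \otimes \overline{v_2}$, the coordinates of $av_1$ are orthogonal to those of $av_2$ in the separable space $L^2(\tX)$. Hence only countably many irreducible representations of $\bK$ have non-zero $L_X$-fixed vectors. So $C(\bK/L_X)$ is separable, and $\bK/L_X$ is metrizable. The same holds for $\bK/M_Y$.

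A continuous function on $\bK$ depends on only countably many coordinates. For all sufficiently large countable $J$, we therefore have $\bK/L_X = K_J/L_J$ and $\bK/M_Y = K_J/M_J$. Together with \eqref{compatible}, this also shows that other extensions of the base points to $\tX$ and $\tY$ only conjugate $L_X$ and $M_Y$ inside $\bK$. For such $J$, define
\[
\Theta(x,z,y,w) = a_J(x,z)^{-1} \, u_J(z,w) \, b_J(y,w).
\]
By \eqref{compatible}, this double coset belongs to $L_J \backslash K_J / M_J = L_X \backslash \bK / M_Y$. By Lemma \ref{hull}, it does not depend on $J$. It is $G$-invariant by \eqref{pairing}, and hence a function of $(x,y)$ by Lemma \ref{descent}.

The functions $\phi(k) = \langle kv',v \rangle$, with $V$, $v$ and $v'$ as in \eqref{average}, span a dense subspace of $C(L_X \backslash \bK / M_Y)$, and $\phi \circ \Theta = \langle u b v', av \rangle$. By \eqref{average} and \eqref{compatible},
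\[
\iint \phi \circ \Theta \, d\tilde\nu \, d\tilde\eta = \iint \langle u \check r \, \Pi v', r \, \Pi v \rangle \, dm \, d\check m = \langle \Pi v', \Pi v \rangle = \int_{\bK} \phi(k) \, dk.
\]
Thus the distribution of $\Theta$ is the image of Haar measure.

By Lemma \ref{hull}, each function listed in Lemma \ref{expansion} has the form $\phi \circ \Theta$, with $V = \bC^{d_p}$, $v = f(o)$ and $v' = h(o)$. Hence every invariant function factors through $\Theta$. Since Haar measure has full support, $X \times Y$ is ergodic exactly when there is a single double coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We construct $X$; the construction of $Y$ is symmetric. Let $R_J$ be the image of $L$ in $K_J$, and consider only those countable $J$ which are so large that $\bK/L = K_J/R_J$. Let
\[
E_J = \big\{ (z,k) \in Z \times U_J \, : \, k \in r_J(z) \big\},
\]
with the action \eqref{skew}. Equipped with $m$ on the base and the translates of the Haar measure of $K_J$ on the fibres, this is a $(G,\mu)$-space.

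We claim that $E_J$ is ergodic. Let $F$ be bounded and invariant, let $V$ be a representation of $U_J$, and let $v \perp V^{K_J}$. The $\alpha_J$-map
\[
z \mapsto \int_{r_J(z)} F(z,k) \, kv \, dk
\]
is orthogonal to $r_J(z)V^{K_J}$. By Lemma \ref{hull} it also lies in this space, so it vanishes. By the Peter--Weyl Theorem, $F$ depends only on $z$, and is thus constant.

Put $X = E_J/R_J$. This ergodic $(G,\mu)$-space does not depend on $J$, and $\tX = X$ by the uniqueness in Theorem \ref{poisson}. Its second coordinate $c_J : X \ra U_J/R_J$ is an $\alpha_J$-map. If $f$ is any $\alpha_J$-map on $X$, then $k^{-1}f(z,kR_J)$ is invariant on $E_J$, and hence equal to an $R_J$-fixed constant $v$. So $f = c_Jv$, and the hull of $\alpha_J$ over $X$ is the stabilizer of $c_J(o)$. The point $c_J(o) \in K_J/R_J = \bK/L$ does not depend on $J$. If we write it as $k_0L$, then $L_X = k_0Lk_0^{-1}$.
\end{proof}

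\begin{proof}[Proof of Corollary \ref{multiplier}]
If $L_X = \bK$, then all the products are ergodic. Otherwise, choose $Y$ with $M_Y$ conjugate to $L_X$. Then $L_X \backslash \bK / M_Y \cong L_X \backslash \bK / L_X$ has more than one point.

Now assume that $\int \nu_z \otimes \nu_z \, dm$ is ergodic. By Lemma \ref{descent}, so is the space \eqref{square}. Let $v \in V^{L_X}$ be orthogonal to $V^{\bK}$ and put $f = av$. The invariant function $\langle f(x,z),f(x',z) \rangle$ is constant, and the constant is zero by \eqref{average}. Its $L^2(\nu_z \otimes \nu_z)$-norm is the Hilbert--Schmidt norm of the matrix $\int ff^* \, d\nu_z$, whose trace is $\|v\|^2$. Hence $v = 0$. So $V^{L_X} = V^{\bK}$ for all $V$, and $L_X = \bK$.
\end{proof}

\section{Isometric factors and triple products}

Let $b\Lambda$ denote the Bohr compactification of a locally compact group $\Lambda$. A $G$-space is \emph{isometric} if it is a metrizable homogeneous space of $bG$ with its invariant measure. An ergodic probability measure-preserving $G$-space $(\Omega,\xi)$ has a maximal isometric factor $\kappa : \Omega \ra bG/S_\Omega$, and the equivariant maps from $\Omega$ to a representation $V$ of $G$ are the maps $\kappa v$ with $v \in V^{S_\Omega}$; see Mackey \cite{Ma}. The next theorem locates these objects inside $\bK$.

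\begin{theorem}
\label{bohr}
There is a continuous surjective homomorphism $q : \bK \ra bG$ with the following properties, for all $X$ and $Y$ as in Theorem \ref{main} and all ergodic probability measure-preserving $G$-spaces $\Omega$.
\begin{enumerate}[(i)]
\item $X$ has a non-trivial isometric factor if and only if $q(L_X) \neq bG$.
\item $X \times Y \times \Omega$ is ergodic if and only if $\bK$ acts transitively on
\[
\bK/L_X \times \bK/M_Y \times bG/S_\Omega.
\]
\item If $Z$ or $\cZ$ is a point, or if $Z^2 \times \cZ^2$ is ergodic, then $q$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}
For $X = Z$ and $Y = \cZ$, part (ii) is \cite[Corollary 3.2]{Bj}, a case of Kaimanovich's theorem \cite{K03}. When $Y$ is a point, it says that $X \times \Omega$ is ergodic if and only if $q(L_X)S_\Omega = bG$. With (i), this recovers \cite[Theorem 4.1]{Bj}.
\end{remark}

The first of the two lemmata below provides $q$, and it will be used again for lattices.

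\begin{lemma}
\label{recognize}
Let $(\alpha_0,\beta_0,u_0)$ be a pairing with values in a locally compact second countable group $\Lambda$. Suppose that for every representation $(\rho,V)$ of $\Lambda$, every $\rho \circ \alpha_0$-map $Z \ra V$ is constant, with value in $V^\Lambda$. Then the coordinates of $\bK$ which belong to the cocycles $\rho \circ \alpha_0$ define a continuous surjective homomorphism $q : \bK \ra b\Lambda$. It is injective if, for every $(\alpha,\beta,u) \in \cP$, the cocycle $\alpha$ is cohomologous to some $\rho \circ \alpha_0$.
\end{lemma}

Let $V$ be a representation of $G$ and let $f : \tX \ra V$ be equivariant. Then $k^{-1}f(x,z)$ is invariant on $\tX \times U(V)$, where $G$ acts on the unitary group $U(V)$ by left translations. So Lemma \ref{descent} shows that
\begin{equation}
\label{down}
\textrm{equivariant maps $\tX \ra V$ depend only on $x$.}
\end{equation}
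When $X$ is a point, this verifies the hypothesis of Lemma \ref{recognize} for $\Lambda = G$, $\alpha_0(s,z) = \beta_0(s,w) = s$ and $u_0 = e$. We obtain $q : \bK \ra bG$, and we regard each representation of $G$ as a coordinate representation of $\bU$.

\begin{lemma}
\label{intersect}
If $X \times \Omega$ is ergodic, then $L_{X \times \Omega} = L_X \cap q^{-1}(S)$ for a conjugate $S$ of $S_\Omega$, provided that the base point of $\tX \times \Omega$ extends that of $\tX$. The analogous statement holds for $Y \times \Omega$. In particular, $M_\Omega$ is conjugate to $q^{-1}(S_\Omega)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{recognize}]
Let $\bU' = \prod_\rho U(d_\rho)$, where $\rho$ ranges over all continuous homomorphisms $\Lambda \ra U(d_\rho)$. Then $b\Lambda$ is the closure of the image of $\Lambda$ in $\bU'$. Each $\rho$ gives, after normalization, a pairing $p(\rho) \in \cP$ with first entry $\rho \circ \alpha_0$. Put $q(k) = (k_{p(\rho)})_\rho$. If $V$ is a representation of $\bU'$, then $V^{q(\bK)}$ is the set of values at $o$ of the $\alpha_0$-maps $Z \ra V$, by Lemma \ref{hull}. By hypothesis this set is $V^\Lambda$. Hence $q(\bK) = b\Lambda$.

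Suppose that the first entry of $p \in \cP$ is $c(sz) \rho(\alpha_0(s,z)) c(z)^{-1}$, with $c : Z \ra U(d_p)$. Then $c$ is an $\alpha$-map for the representation $T \mapsto k_p T k_{p(\rho)}^{-1}$ of $\bU$ on matrices. So $k_p = c(o) k_{p(\rho)} c(o)^{-1}$ for all $k \in \bK$, and $k_p$ is determined by $q(k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{intersect}]
The joining of $X \times \Omega$ with $Z$ is $\tX \times \Omega$. Let $S$ be the stabilizer of $\kappa(o)$. The maps $av$ and $\kappa v$ are $\alpha$-maps on $\tX \times \Omega$, so $L_{X \times \Omega} \subset L_X \cap q^{-1}(S)$.

For the converse, let $f$ be an $\alpha$-map from $\tX \times \Omega$ to a representation $V$ of $\bU$. We must show that $L_X \cap q^{-1}(S)$ fixes $f(o)$. The function
\[
\int_X \langle f(x,z,\omega), f(x,z,\omega') \rangle \, d\nu_z(x)
\]
is invariant on $Z \times \Omega^2$, so it does not depend on $z$. It is the kernel of a compact positive operator $A$ on $L^2(\Omega)$ which commutes with $G$, and
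\[
\langle A\psi,\psi \rangle = \int_{\tX} \Big\| \int_\Omega f(x,z,\omega) \overline{\psi(\omega)} \, d\xi(\omega) \Big\|^2 \, d\tilde\nu(x,z).
\]
The coordinates of $f(x,z,\cdot)$ are therefore orthogonal to $\ker A$. So $f$ is the orthogonal sum of its projections $f_E$, in the variable $\omega$, to the eigenspaces $E$ of $A$ with positive eigenvalues.

An orthonormal basis of $E$ forms an equivariant map $e$ from $\Omega$ to a representation $\bC^d$ of $G$. We have $f_E = c(x,z)e(\omega)$, where $c = \int f e^* \, d\xi$ is an $\alpha$-map from $\tX$ to $\Hom(\bC^d,V)$. Hence $f_E$ is an $\alpha$-map, and $f_E(o) = c(o)e(o)$ is fixed by $L_X \cap q^{-1}(S)$. The $\alpha$-maps into $V$ form a finite-dimensional space, so only finitely many $f_E$ are non-zero. Thus $f(o)$ is fixed as well.

The proof for $Y$ is symmetric, and the last assertion is the case where $Y$ is a point.
\end{proof}

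\begin{proof}[Proof of Theorem \ref{bohr}]
(i) By Lemma \ref{hull} and \eqref{down}, $q(L_X) \neq bG$ if and only if $X$ admits a non-constant equivariant map to a representation of $G$. Such a map takes values in one $bG$-orbit. Its distribution is stationary, hence invariant by \cite[Lemma 4.3]{Bj}, so it is a non-trivial isometric factor. Conversely, a non-trivial isometric factor yields such a map by the Peter--Weyl Theorem.

(ii) By Theorem \ref{main} and the last assertion of Lemma \ref{intersect}, $X \times \Omega$ is ergodic if and only if $\bK$ is transitive on $\bK/L_X \times bG/S_\Omega$. If this fails, then both conditions in (ii) fail. If it holds, then $L_{X \times \Omega}$ is a point stabilizer of this transitive action, and we apply Theorem \ref{main} to $X \times \Omega$ and $Y$.

(iii) Let $(\alpha,\beta,u) \in \cP$. It is enough to show that $u(z,w) = u_1(z)u_2(w)$ for unitary-valued maps $u_1$ and $u_2$. Indeed, \eqref{pairing} then gives
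\[
u_1(sz)^{-1}\alpha(s,z)u_1(z) = u_2(sw)\beta(s,w)u_2(w)^{-1}.
\]
Both sides depend on $s$ alone, so $\alpha$ is cohomologous to a representation of $G$, and Lemma \ref{recognize} applies.

The factorization is trivial if $Z$ or $\cZ$ is a point. If $Z^2 \times \cZ^2$ is ergodic, then the invariant function
\[
\big\| u(z,w)^{-1}u(z,w') - u(z',w)^{-1}u(z',w') \big\|
\]
is a constant $c$. Integrating over $w$ and $w'$ gives $c \leq 2\|u(z,\cdot) - u(z',\cdot)\|_{L^1(\check m)}$ for almost all $(z,z')$. Since $L^1(\check m)$ is separable, $c = 0$. For a typical $(z',w')$ we get $u(z,w) = u(z,w')u(z',w')^{-1}u(z',w)$, as required.
\end{proof}

\section{Lattices in special linear groups}

Let $\bF$ be $\bR$ or $\bC$, let $n \geq 3$, and let $G$ be a lattice in $H = \SL_n(\bF)$. Write $D$ for the diagonal subgroup, $N^+$ and $N^-$ for the upper and lower unipotent subgroups, and $B^\pm = DN^\pm$. In this section we assume that
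\begin{equation}
\label{flags}
Z = H/B^+ \qand \cZ = H/B^-, \quad \textrm{with $m$ and $\check m$ in the Lebesgue class.}
\end{equation}
Every lattice carries a symmetric measure $\mu$ of this kind, obtained by discretizing Brownian motion \cite{Fu71,LS,BL}.

Let $\wh H \ra H$ be the universal cover. Its kernel $C$ has order two if $\bF = \bR$ and is trivial if $\bF = \bC$. Preimages of subgroups are marked with hats. The simply connected groups $N^\pm$ lift to $\wh H$, so that $\wh B^\pm = \wh D \ltimes N^\pm$.

\begin{theorem}
\label{lattice}
Under the assumption \eqref{flags},
\[
\bK(G,\mu) \cong b\Lambda, \quad \textrm{where} \quad \Lambda = (\wh G \times \wh D)/\{ (c,c) \, : \, c \in C \}.
\]
In particular, $\bK(G,\mu) \cong bG \times (b\bC^*)^{n-1}$ if $\bF = \bC$.
\end{theorem}

\begin{remark}
\label{spheres}
The contribution of $D$ is visible in a simple example. Let $\bF = \bR$, and let $X$ and $Y$ be the spheres of rays in $\bR^n$ and in its dual. The flag $z$ determines a line in $\bR^n$, and we let $\nu_z$ be the uniform measure on its two rays. We define $\eta_w$ in the same way from the hyperplane of the flag $w$. The resulting stationary measures $\nu$ and $\eta$ lie in the Lebesgue class.

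The group $H$ has conull orbits with non-compact stabilizers in $X^{n-1}$ and $Y^{n-1}$. By Moore's Theorem \cite[Section 2.2]{Zi84}, $G$ is ergodic on these powers, so neither $X$ nor $Y$ has a non-trivial isometric factor. Yet the sign of $y(x)$ is a non-constant invariant function on $X \times Y$. Thus $\bK \ra bG$ is not injective. Moreover, even for symmetric $\mu$, ergodicity of $\nu \otimes \nu$ does not imply the conditions in Corollary \ref{multiplier}.
\end{remark}

Choose Borel sections $\sigma_\pm$ of $\wh H \ra \wh H/\wh B^\pm$, and define $\wh D$-valued cocycles $\delta_\pm$ of $\wh G$ by
\[
s\sigma_\pm(z) \in \sigma_\pm(sz) \, \delta_\pm(s,z) \, N^\pm.
\]
Then $\alpha_0(s,z) = (s,\delta_+(s,z))$ and $\beta_0(s,w) = (s,\delta_-(s,w))$ descend to $\Lambda$-valued cocycles of $G$. Let $e_{ij} : \bF \ra \wh H$, for $i \neq j$, be the lifts of the elementary subgroups.

In view of Lemma \ref{recognize}, the theorem follows from the first and the last of the next three lemmata. The second is a known consequence of Steinberg's work. Our use of it is modelled on the approach of Damjanovi\'c--Katok \cite{DK} to cocycle rigidity.

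\begin{lemma}
\label{lat1}
There is a pairing $(\alpha_0,\beta_0,u_0)$. For every representation $(\rho,V)$ of $\Lambda$, every $\rho \circ \alpha_0$-map $Z \ra V$ is constant, with value in $V^\Lambda$.
\end{lemma}

\begin{lemma}
\label{lat2}
Let $x_{ij}$, for $i \neq j$, be continuous homomorphisms from $(\bF,+)$ to a Hausdorff topological group such that
\begin{equation}
\label{steinberg}
\begin{aligned}
{[x_{ij}(s),x_{jl}(t)]} &= x_{il}(st), && \textrm{if $i \neq l$}, \\
[x_{ij}(s),x_{kl}(t)] &= 1, && \textrm{if $i \neq l$ and $j \neq k$}.
\end{aligned}
\end{equation}
Then there is a continuous homomorphism $\pi$ on $\wh H$ with $\pi \circ e_{ij} = x_{ij}$.
\end{lemma}

\begin{lemma}
\label{lat3}
If $(\alpha,\beta,u)$ is a $U(d)$-valued pairing, then $\alpha$ is cohomologous to $\rho \circ \alpha_0$ for a representation $\rho$ of $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lat1}]
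The space $\wh H/\wh D$ is an open conull subset of $Z \times \cZ$. Let $\sigma$ be a Borel section over it, and define $t_\pm(z,w) \in \wh D$ by $\sigma(z,w) \in \sigma_+(z)t_+N^+$ and $\sigma(z,w) \in \sigma_-(w)t_-N^-$. With $\delta = \sigma(sz,sw)^{-1}s\sigma(z,w) \in \wh D$, we have
\[
\delta_+(s,z)t_+(z,w) = t_+(sz,sw)\delta \qand \delta_-(s,w)t_-(z,w) = t_-(sz,sw)\delta.
\]
Hence $u_0 = (e,t_+t_-^{-1})$ satisfies \eqref{pairing}.

Let $\rho_1$ and $\rho_2$ be the commuting representations of $\wh G$ and $\wh D$ given by $\rho$, and let $f_0$ be a $\rho \circ \alpha_0$-map. Put $f(h) = \rho_2(t)^{-1}f_0(z)$ for $h \in \sigma_+(z) t N^+$. Then $f(sh) = \rho_1(s)f(h)$ for $s \in \wh G$, and $\|f\|$ is constant. So $f$ is an $N^+$-fixed vector in the unitary representation of $\wh H$ induced from $\rho_1$. By the Howe--Moore Theorem \cite[Theorem 2.2.20]{Zi84}, $f$ is fixed by $\wh H$, that is, constant. Its value is then fixed by $\rho_1$ and $\rho_2$, and $f_0$ is equal to it.
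\end{proof}

\begin{proof}[Proof of Lemma \ref{lat2}]
Let $\St$ be the abstract group with generators $x_{ij}(t)$, additive in $t$, and relations \eqref{steinberg}. By \cite[Section 9]{Mi}, the kernel of $\St \ra H$ is central and generated by symbols $\{s,t\}$, for $s,t \in \bF^*$. These are bimultiplicative and satisfy $\{s,-s\} = 1$. They are given by a fixed word in the generators, with arguments depending continuously on $(s,t)$. Let $\Sigma$ be generated by all symbols if $\bF = \bC$, and by those with $s > 0$ or $t > 0$ if $\bF = \bR$. Its index in the kernel is at most $|C|$.

The given maps define a homomorphism on $\St$, and the image $c(s,t)$ of $\{s,t\}$ is continuous. If $\zeta^l = 1$ and $t$ is an $l$-th power, then $c(\zeta,t) = c(t,\zeta) = 1$. For $s > 0$ we get $c(s,-1) = c(-1,s) = 1$, hence $c(s,s) = 1$, and hence $c(s^i,s^j) = 1$ for all integers $i,j$. By continuity, $c(s,t) = 1$ for all $s,t > 0$. If $\bF = \bC$, the density of the roots of unity in the circle also gives $c(s,t) = c(|s|,|t|)$. In both cases the homomorphism is trivial on $\Sigma$.

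The maps $e_{ij}$ satisfy \eqref{steinberg}, because $\bF^2$ is connected and $C$ is discrete, and their images generate $\wh H$. So $\St/\Sigma$ maps onto $\wh H$, and the bound on the index shows that this map is an isomorphism. This defines $\pi$. By Sard's Theorem, some finite product $\bF^l \ra \wh H$ of the maps $e_{ij}$ is a submersion at some point. Hence $\pi$ is continuous on an open set, and thus everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lat3}]
Let $\cH$ be the Hilbert space of maps $f : H \ra \bC^d$ with $\|f\| \in L^2(G \backslash H)$ and
\[
f(sh) = \alpha(s,hB^+)f(h), \quad \textrm{for $s \in G$}.
\]
The algebra $\cA = L^\infty(G \backslash H)$ acts on $\cH$ by multiplication. Right translation defines a unitary action $\pi_+$ of $B^+$, which is measurable and hence strongly continuous. In the same way $\beta$ gives a Hilbert space with an action $\pi_-$ of $B^-$, and multiplication by $u(hB^+,hB^-)$ identifies it with $\cH$. After this identification,
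\[
\pi_+ = \pi_- \ \textrm{on $D$} \qand \pi_\pm(b) \, \phi \, \pi_\pm(b)^{-1} = \phi(\cdot \, b), \quad \textrm{for $\phi \in \cA$ and $b \in B^\pm$}.
\]
An operator $T$ which commutes with $\cA$ is multiplication by a matrix function $T(h)$. The functional $\tau(T) = \int_{G \backslash H} \tr T(h) \, dh$ is strongly continuous on bounded sets of such operators, and invariant under conjugation by $\pi_+(D)$.

We pull $\pi_\pm$ back to $\wh B^\pm$ and put $x_{ij} = \pi_\pm \circ e_{ij}$, according to the sign of $j - i$. Let $T$ be the quotient of the two sides of one of the relations \eqref{steinberg}. Since the relation holds in $H$, the unitary operator $T$ commutes with $\cA$. There is a positive matrix $a \in D$ with $a_i < a_j$ for all pairs $(i,j)$ which occur in the relation. Then $\pi_+(a)^l T \pi_+(a)^{-l} \ra 1$ strongly as $l \ra \infty$. Hence $\tau(T) = \tau(1)$, which forces $T = 1$.

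Lemma \ref{lat2} now gives a strongly continuous unitary action $\pi$ of $\wh H$ on $\cH$. It agrees with $\pi_+$ on $N^+$, and it acts on $\cA$ by right translations. For $t \in \wh D$, conjugation by $\pi_+(t)$ and by $\pi(t)$ has the same effect on $\cA$ and on every $x_{ij}$. So $\theta(t) = \pi_+(t)\pi(t)^{-1}$ commutes with $\cA$ and with $\pi(\wh H)$, and $\theta$ is a continuous homomorphism.

By Mackey's Imprimitivity Theorem \cite[Chapter 6]{Fo}, the pair $(\pi,\cA)$ is induced from a unitary action $\rho_1$ of $\wh G$ on a Hilbert space $V$, and its commutant is that of $\rho_1$, acting pointwise. Thus $\cH$ is identified with the square-integrable maps $f : \wh H \ra V$ satisfying $f(sh) = \rho_1(s)f(h)$, with $\pi$ acting by right translation. Under this identification, $\theta$ is given by a unitary action $\rho_2$ of $\wh D$ on $V$ which commutes with $\rho_1$. For $c \in C$ we have $\theta(c) = \pi(c)^{-1}$, so $\rho_1(c)\rho_2(c) = 1$. Hence $\rho(s,t) = \rho_1(s)\rho_2(t)$ is defined on $\Lambda$.

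The identification commutes with $\cA$, so it is multiplication by a measurable field of unitary maps $E(h) : V \ra \bC^d$. In particular, $\dim V = d$. For each $s \in \wh G$, $t \in \wh D$ and $v \in N^+$,
\[
E(sh) = \alpha(s,h\wh B^+) E(h) \rho_1(s)^{-1} \qand E(htv) = E(h)\rho_2(t),
\]
where the second identity expresses $\pi_+(tv) = \theta(t)\pi(tv)$. By the second identity and Fubini's Theorem, there is a map $E_0$ on $Z$ with $E(\sigma_+(z)tv) = E_0(z)\rho_2(t)$ almost everywhere. The first identity then reads
\[
\alpha(s,z) = E_0(sz) \, \rho(\alpha_0(s,z)) \, E_0(z)^{-1}. \qedhere
\]
\end{proof}

\section{Boundaries with ergodic powers}

Theorem \ref{bohr}(iii) and Remark \ref{spheres} might suggest that $q : \bK \ra bG$ is injective only when $\mu$ or $\cmu$ is Liouville. We end by showing that this is false.

\begin{theorem}
\label{wreath}
Let $A$ be a countable group and let $G = A \wr \bZ$. There is a symmetric probability measure $\mu$ on $G$, of full support, such that $Z^k$ is ergodic for every $k \geq 1$. Consequently $\bK(G,\mu) = bG$, although $(G,\mu)$ is not Liouville when $A$ is non-amenable.
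\end{theorem}

\begin{remark}
Amenable actions of wreath products with ergodic powers appear in Vaes--Wahl \cite{VW} and Monod \cite{Mo}. We combine the underlying Bernoulli shift with the inductive construction of Liouville measures by Kaimanovich--Vershik \cite{KV}.
\end{remark}

For $\xi \in \ell^1(G^k)$, let $\|\xi\|_{(k)}$ be the $\ell^1$-norm of the image of $\xi$ on the quotient of $G^k$ by the diagonal left action of $G$. This semi-norm is at most $\|\xi\|_1$, and right convolution by a probability measure on $G^k$ does not increase it.

\begin{lemma}
\label{reiter}
There are symmetric probability measures $\theta_N$ on $G$ such that
\[
\lim_N \| \bg\theta_N^{\otimes k} - \theta_N^{\otimes k} \|_{(k)} = 0, \quad \textrm{for all $k \geq 1$ and $\bg \in G^k$}.
\]
\end{lemma}

\begin{proof}
We may ignore symmetry, since $\theta_N$ can be replaced by $\theta_N * \check\theta_N$. Write elements of $G$ as $ft^j$, where $f \in \bigoplus_{\bZ} A$ and $t$ generates $\bZ$. Fix a fully supported probability measure $\lambda$ on $A$. Choose $a$, $b$ and $j$ independently and uniformly in $\{N,\ldots,2N\}$. Let $f(i)$ be independent and $\lambda$-distributed for $-a \leq i \leq b$, and trivial elsewhere. Let $\theta_N$ be the law of $ft^j$.

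Left multiplication by $t$ changes $(a,b,j)$ to $(a-1,b+1,j+1)$, so $\|t\theta_N - \theta_N\|_1 \ra 0$. We may therefore assume that the entries of $\bg$ lie in $\bigoplus_{\bZ} A$, with supports in $[-l,l]$.

Fix $p \in \bZ$. The measures $\bg\theta_N^{\otimes k}$ and $t^p\bg\theta_N^{\otimes k}$ have the same image in the quotient, and the $\ell^1$-distance from the latter to $(t^p\bg t^{-p})\theta_N^{\otimes k}$ tends to zero. For $N \geq |p| + l$,
\[
(t^p\bg t^{-p})\theta_N^{\otimes k} = \Delta_p \cdot \theta_N^{\otimes k},
\]
where the density $\Delta_p$ is a fixed function of the lamps at the sites $p-l,\ldots,p+l$. If $p$ runs through $Q$ distinct multiples of $2l+1$ and $N$ is large, these densities are independent under $\theta_N^{\otimes k}$. Their common law has mean one and does not depend on $N$. Averaging over $p$, we find
\[
\limsup_N \| \bg\theta_N^{\otimes k} - \theta_N^{\otimes k} \|_{(k)} \leq \mathbb{E} \Big| \frac{1}{Q} \sum_p \Delta_p - 1 \Big|.
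\]
The right-hand side tends to zero as $Q \ra \infty$, by the law of large numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
Put $c_i = e^{-1}/i!$ and $C_i = \sum_{j \geq i} c_j$, and let $(F_i)$ be finite sets which increase to $G$. Let $\vartheta_0$ be any symmetric probability measure of full support. Given $\vartheta_0,\ldots,\vartheta_{i-1}$, set
\[
\mu_i = \sum_{j < i} c_j\vartheta_j \qand \kappa_i = C_i \sum_{l \geq 0} \mu_i^{*l},
\]
so that $\kappa_i$ is a probability measure. By Lemma \ref{reiter} and dominated convergence, we can choose $\vartheta_i$ among the $\theta_N$ with
\begin{equation}
\label{choice}
\| \bg(\kappa_i * \vartheta_i)^{\otimes k} - \vartheta_i^{\otimes k} \|_{(k)} \leq 1/i, \quad \textrm{for $k \leq i$ and $\bg \in F_i^k$}.
\end{equation}
Define $\mu = \sum_i c_i\vartheta_i$ and $\vartheta'_i = C_i^{-1}\sum_{j \geq i} c_j\vartheta_j$. Then $\|\vartheta'_i - \vartheta_i\|_1 \leq 2C_{i+1}/C_i \ra 0$. Iterating the equation $m = \mu_i * m + C_i\vartheta'_i * m$ gives $m = \kappa_i * \vartheta'_i * m$.

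Let $F \in L^\infty(Z^k)$ be invariant, and put $\phi(\bg) = \int F \, d\bg_*m^{\otimes k}$. This bounded function on $G^k$ is invariant under the diagonal left action, and $\phi(\bg)$ equals the integral of $\phi$ against $\bg(\kappa_i * \vartheta'_i)^{\otimes k}$. By \eqref{choice},
\[
\phi(\bg) - \int \phi \, d\vartheta_i^{\otimes k} \ra 0, \quad \textrm{for every $\bg \in G^k$},
\]
so $\phi$ is constant. Theorem \ref{poisson}(i), applied in each variable, shows that $F$ is constant. The last assertion follows from Theorem \ref{bohr}(iii) and the fact that Liouville measured groups are amenable \cite{KV}.
\end{proof}

\end{document}
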